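\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}

\title{\large\textbf{AN ELEMENTARY PROOF OF THE LOWER BOUND FOR THE NUMBER OF ABELIAN VARIETIES OVER $\F_p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-12mm}

\begin{abstract}
We give a short proof of Lee's theorem that there are at least $p^{\frac12 g^2(1+o(1))}$ isomorphism classes of simple abelian varieties of dimension $g$ over $\F_p$ as $g\to\infty$. After the standard translation into lattices, the proof is a counting argument based on Minkowski's convex body theorem and the prime number estimates of Chebyshev and Mertens. It uses no $L$-functions, class number formulas or maximal orders, and it shows that $o(1)$ may be replaced by $O(\log g/g)$.
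\end{abstract}

\section{Introduction} \label{Sec1}

Fix a prime $p$. Write $B(p,g)$ for the number of $g$-dimensional abelian varieties over $\F_p$ up to isomorphism, and $B^{\mathrm{sim}}(p,g)$ for the number of those which are $\F_p$-simple. There are $p^{\frac14 g^2(1+o(1))}$ isogeny classes in dimension $g$ \cite{DH98, LT18}, and Lipnowski and Tsimerman \cite{LT18} showed that $B(p,g)\le p^{O(g^2)}$. The first lower bound with an exponent beyond that of the isogeny classes is the main theorem of Lee \cite{Lee20}.

\begin{theorem} \label{thmLee}
(\cite{Lee20}, Theorem 1.2) As $g\to\infty$,
$$
B(p,g)\ge B^{\mathrm{sim}}(p,g)\ge p^{\frac12 g^2(1+o(1))}.
$$
\end{theorem}

Lee's proof, the only one we know of, rests on Stark's effective Brauer--Siegel theorem for CM-fields \cite{Sta74}, and hence on the study of exceptional zeros of Dedekind zeta functions. Stark's bound is transferred to non-maximal orders by estimating local and global unit indices. The fields to which it is applied are found by combining a density theorem for simple isogeny classes \cite{Lee19}, the leading term of a discriminant, and a bound for the sublevel sets of polynomials. Here we replace all of these steps, including Stark's theorem, by a direct count. It gives slightly more.

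\begin{theorem} \label{thmIntro}
(Theorem \ref{thmMain}) There is a constant $C=C(p)$ such that, for all sufficiently large $g$,
$$
B(p,g)\ge B^{\mathrm{sim}}(p,g)\ge p^{\frac12 g^2}g^{-Cg}.
$$
\end{theorem}

\begin{remark}
Theorem \ref{thmIntro} implies Theorem \ref{thmLee} for every $p$, because $g^{Cg}=p^{o(g^2)}$. The two proofs produce different varieties: those of \cite{Lee20} are ordinary, while ours have $p$-rank zero. We do not revisit the upper bound for $B(p,g)$ that is also obtained in \cite{Lee20}.
\end{remark}

Section \ref{Sec2} fixes notation and recalls that the varieties attached to a Weil number $\omega$ correspond to classes of lattices over $R=\Z[\omega,\overline\omega]$. Section \ref{Sec3} contains the proof. With $\Delta^2$ denoting the discriminant of $R^+=\Z[\omega+\overline\omega]$, it has three ingredients, stated here up to factors $g^{O(g)}$.
\begin{enumerate}[label=(\roman*)]
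\item (Lemma \ref{lemRoots}) Small perturbations of a Chebyshev polynomial all have $\Delta\ge p^{g^2/4}$.
\item (Proposition \ref{propGood}) Among them there are $p^{g^2/4}$ irreducible ones whose Weil polynomials have roots modulo many primes. Products of these primes give $X$ lattices $M\supset R$ of index at most $X$, for a suitable large $X$.
\item (Proposition \ref{propClass}) At most $X/\Delta$ of these lattices lie in any one class.
\end{enumerate}
So each of $p^{g^2/4}$ isogeny classes contains at least $\Delta\ge p^{g^2/4}$ varieties.

From \cite{Lee20} we keep the division of the count into these two factors, the comparison of $R$ with $R^+$, and the device of varying one coefficient while the others are fixed. The family of polynomials is that of DiPippo and Howe \cite[Lemma 3.3.1]{DH98}. Perturbed Chebyshev polynomials go back to Robinson \cite{Rob62}, and Howe and Zhu \cite{HZ02} used congruence conditions to make Weil polynomials irreducible. The principle that many small split primes force a large class number is classical; see \cite[Theorem 7.6]{Tsi11} for an instance with CM-fields. The use of Minkowski's theorem in (iii) is modelled on the usual proof of Dirichlet's unit theorem and its quantitative form in \cite[Section 6]{Len92}.

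\section{Abelian varieties and lattices} \label{Sec2}

\subsection{Notation and classical facts} \label{Sub21}

\begin{itemize}
\item Throughout, $g$ is sufficiently large in terms of $p$, and implied constants depend only on $p$. The letter $\ell$ denotes a prime.

\item A polynomial $h\in\Z[x]$ is \textit{admissible} if it is monic and irreducible of degree $g$ and its roots $\alpha_1,\dots,\alpha_g$ lie in the open interval $(-2\sqrt p,2\sqrt p)$. Given such an $h$, let $\alpha$ be a root of $h$, let $\omega,\overline\omega$ be the roots of $x^2-\alpha x+p$, and put
$$
E:=\Q(\omega),\quad R^+:=\Z[\alpha],\quad R:=\Z[\omega,\overline\omega]=R^+\oplus R^+\omega,\quad \Delta:=\prod_{i<j}|\alpha_i-\alpha_j|.
$$
All conjugates of $\omega$ are non-real of absolute value $\sqrt p$. Thus $\omega$ is a Weil $p$-number of degree $2g$, with minimal polynomial $f(x):=x^gh(x+p/x)$.

\item For $1\le j\le g$, let $z\mapsto z_j$ be the embedding $E\to\CC$ with $\alpha\mapsto\alpha_j$ and $\operatorname{Im}\omega_j>0$. These embeddings identify $E\otimes\R$ with $\CC^g$. By the Vandermonde determinant, $R^+$ becomes a lattice of covolume $\Delta$ in $\R^g$.

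\item The polydisc $\{z\in\CC^g: |z_j|\le\rho \text{ for all } j\}$ is denoted by $\mathcal D(\rho)$. Its volume is $(\pi\rho^2)^g$.

\item An \textit{$R$-lattice} is a nonzero finitely generated $R$-submodule of $E$. Two $R$-lattices $M$ and $M'$ are in the same \textit{class} if $M'=\xi M$ for some $\xi\in E^\times$.
\end{itemize}

We use three textbook results.
\begin{itemize}
\item (Minkowski) If $L\subset\R^n$ is a lattice, then every compact convex set which is symmetric about $0$ and has volume at least $2^n\covol(L)$ contains a nonzero point of $L$.
\item (Chebyshev) For $y\ge2$, the number of primes in $(y,2y]$ is $\gg y/\log y$.
\item (Mertens) For $Y\ge1$, we have $\prod_{\ell\le Y}(1-1/\ell)^{-1}\ll 1+\log Y$.
\end{itemize}

\subsection{Description of an isogeny class} \label{Sub22}

The only input from the theory of abelian varieties is the following dictionary, due to Honda, Tate and Waterhouse. It is also a special case of \cite[Theorem 1]{CS15}.

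\begin{proposition} \label{propDict}
(\cite{Hon68, Tat66}; \cite{Wat69}, Theorem 6.1) A Weil $p$-number $\omega$ of degree $2g$ with no real conjugate determines an isogeny class of simple $g$-dimensional abelian varieties over $\F_p$, and non-conjugate numbers determine different isogeny classes. The isomorphism classes in this isogeny class are in bijection with the classes of $\Z[\omega,\overline\omega]$-lattices in $\Q(\omega)$.
\end{proposition}

Hence $B^{\mathrm{sim}}(p,g)$ is at least the sum, over all admissible $h$, of the number of classes of $R$-lattices. To count lattices we need the size of $R$.

\begin{lemma} \label{lemCovol}
If $h$ is admissible, then $1\le\Delta\le p^{2g^2}$ and
$$
2^{-g}\Delta^2\le\covol(R)\le 4^{-g}p^{3g^2}.
$$
\end{lemma}

\begin{proof}
The number $\Delta^2$ is a positive integer, and $\Delta^2\le p^{5g(g-1)/2}$ because $|\alpha_i-\alpha_j|\le4\sqrt p\le p^{5/2}$. Separating real and imaginary parts in $R=R^+\oplus R^+\omega$ gives $\covol(R)=\Delta^2\prod_j\operatorname{Im}\omega_j$. The lower bound follows because $\prod_j(2\operatorname{Im}\omega_j)^2=\prod_j(4p-\alpha_j^2)$ is a positive integer. Since $\operatorname{Im}\omega_j\le\sqrt p$, we also get $\covol(R)\le p^{5g^2/2-2g}\le4^{-g}p^{3g^2}$.
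\end{proof}

\section{Lower bound of $B^{\mathrm{sim}}(p,g)$} \label{Sec3}

\subsection{Choice of the Weil polynomials} \label{Sub31}

Define the rescaled Chebyshev polynomials by $D_0=2$, $D_1=x$ and $D_{n+1}=xD_n-pD_{n-1}$. For $n\ge1$, induction shows that $D_n\in\Z[x]$ is monic of degree $n$ and that
$$
D_n\equiv x^n \pmod p,\qquad D_n(2\sqrt p\cos\theta)=2p^{n/2}\cos n\theta .
$$
We consider the polynomials
\begin{equation} \label{eqFamily}
h=D_g+a_1D_{g-1}+\cdots+a_{g-1}D_1+a_g,\qquad a_i\in\Z,\quad |a_i|\le\frac{p^{i/2}}{2g}.
\end{equation}

\begin{lemma} \label{lemRoots}
Every polynomial (\ref{eqFamily}) has $g$ roots $\alpha_1,\dots,\alpha_g$ in $(-2\sqrt p,2\sqrt p)$, and
$$
\prod_{i<j}|\alpha_i-\alpha_j|\ge p^{g(g-1)/4}.
$$
\end{lemma}

\begin{proof}
We have
\begin{equation} \label{eqTrig}
h(2\sqrt p\cos\theta)=2p^{g/2}\bigl(\cos g\theta+\varepsilon(\theta)\bigr),
\end{equation}
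where $\varepsilon(\theta)=\sum_{n=0}^{g-1}c_n\cos n\theta$ with $|c_n|\le\frac1{2g}$. So $|\varepsilon|\le\frac12$ and $|\varepsilon'|\le\frac g2$. The sign of (\ref{eqTrig}) at $\theta=j\pi/g$ is $(-1)^j$ for $0\le j\le g$, which gives $g$ distinct roots $\alpha_j=2\sqrt p\cos\theta_j$ with $0<\theta_j<\pi$. At each of them $|\cos g\theta_j|\le\frac12$, so $|\sin g\theta_j|\ge\frac{\sqrt3}2$. Differentiating (\ref{eqTrig}) gives
$$
2\sqrt p\,|h'(\alpha_j)|\ge2p^{g/2}\cdot\frac{\sqrt3-1}{2}\,g\ge2p^{g/2}.
$$
Therefore $\prod_{i<j}(\alpha_i-\alpha_j)^2=\prod_j|h'(\alpha_j)|\ge p^{g(g-1)/2}$.
\end{proof}

Put $y:=\lceil p^{g/4}\rceil$. Call an admissible $h$ \textit{good} if $\Delta\ge p^{g(g-1)/4}$ and $f$ has a root modulo $\ell$ for at least $y/g^3$ primes $\ell\in(y,2y]$.

\begin{proposition} \label{propGood}
There are at least $p^{g(g-1)/4}(2gp)^{-g}$ good polynomials.
\end{proposition}

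\begin{proof}
In (\ref{eqFamily}), take $a_1,\dots,a_{g-1}$ divisible by $p$. An interval $[-b,b]$ contains at least $b/p$ multiples of $p$, so the number of choices is at least
$$
\prod_{i=1}^{g-1}\frac{p^{i/2}}{2gp}\ge p^{g(g-1)/4}(2gp)^{-g}.
$$
It suffices to complete each choice to one good polynomial.

Choose $c\in\{0,\dots,p^2-1\}$ so that $a_g=c$ gives $h(0)\equiv p\pmod{p^2}$. For $t=0,\dots,2y-1$, let $h_t$ be the polynomial with $a_g=c+p^2t$. This value of $a_g$ is allowed, since $2p^2y\le p^{g/2}/(2g)$. Each $h_t$ is Eisenstein at $p$. By Lemma \ref{lemRoots}, it is admissible and has $\Delta\ge p^{g(g-1)/4}$. The associated polynomials $f_t$ satisfy
$$
f_t(x)=f_0(x)+p^2tx^g.
$$

Let $P$ be the number of primes in $(y,2y]$. None of them is $p$, and $P\gg y/g$ by Chebyshev's estimate. For each such prime $\ell$ and each of the $\ell-1\ge y$ elements $r\in\F_\ell^\times$, the linear equation $f_t(r)=0$ in $\F_\ell$ has a solution $t\in\{0,\dots,2y-1\}$. There are at least $Py$ pairs $(\ell,r)$, so some $t$ is a solution for at least $P/2$ of them. This $f_t$ has at most $2g$ roots modulo any prime. It therefore has a root modulo at least $P/(4g)\ge y/g^3$ primes in $(y,2y]$, and $h_t$ is good.
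\end{proof}

\subsection{Number of classes of $R$-lattices} \label{Sub32}

Let $h$ be any admissible polynomial. We bound the number of $R$-lattices $M\supset R$ of large index that can lie in one class. Each of them will be specified by a principal ideal of $R^+$, a list of $g$ small integers, and a lattice point in a polydisc. The next two lemmas count the ideals and the points.

\begin{lemma} \label{lemIdeals}
The ring $R^+$ has at most $g^{O(g)}\Delta$ principal ideals of index at most $\Delta$.
\end{lemma}

\begin{proof}
All these ideals contain $n:=\lfloor\Delta\rfloor!$. Put $A:=R^+/nR^+$. If $uR^+$ is one of them, then multiplication by $u$ on the finite group $A$ has cokernel $R^+/uR^+$, so its kernel has order at most $\Delta$. Hence $|uA^\times|\ge|A^\times|/\Delta$. Every element of $uA^\times$ generates the ideal $uR^+/nR^+$ of $A$, so different ideals give disjoint subsets $uA^\times$ of $A$. The number of ideals is thus at most $\Delta\,|A|/|A^\times|$.

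The ring $A$ is a product of local rings. Each of its maximal ideals $\mathfrak m$ contains a prime $\ell\le\Delta$, and at most $g$ of them contain a given $\ell$, since $\dim_{\F_\ell}R^+/\ell R^+=g$. Therefore
$$
\frac{|A|}{|A^\times|}=\prod_{\mathfrak m}\Bigl(1-\frac1{|A/\mathfrak m|}\Bigr)^{-1}\le\prod_{\ell\le\Delta}\Bigl(1-\frac1\ell\Bigr)^{-g}\le g^{O(g)},
$$
by Mertens' estimate and the bound $\log\Delta\ll g^2$ of Lemma \ref{lemCovol}.
\end{proof}

\begin{lemma} \label{lemPoints}
If $M\supset R$ is an $R$-lattice with $[M:R]\ge p^{5g^2}$, then
$$
|M\cap\mathcal D(2)|\le g^{O(g)}\,\frac{[M:R]}{\Delta^2}.
$$
\end{lemma}

\begin{proof}
We have $\covol(M)=\covol(R)/[M:R]$, so Lemma \ref{lemCovol} gives
$$
4^g\covol(M)\le p^{-2g^2}\le\vol\mathcal D(p^{-g}).
$$
By Minkowski's theorem there is a nonzero $z\in M\cap\mathcal D(p^{-g})$. The elements $z,z\omega,\dots,z\omega^{2g-1}$ lie in $M\cap\mathcal D(1)$. They form a $\Q$-basis of $E$, hence an $\R$-basis of $\CC^g$. It follows that $M+\mathcal D(2g)=\CC^g$, so $M$ has a measurable fundamental domain inside $\mathcal D(2g)$. Its translates by the points of $M\cap\mathcal D(2)$ are disjoint and lie in $\mathcal D(2g+2)$. By Lemma \ref{lemCovol} again,
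\[
|M\cap\mathcal D(2)|\le\frac{\vol\mathcal D(2g+2)}{\covol(M)}\le\bigl(2\pi(2g+2)^2\bigr)^g\,\frac{[M:R]}{\Delta^2}. \qedhere
\]
\end{proof}

\begin{proposition} \label{propClass}
For every $X\ge p^{5g^2}$, each class contains at most $g^{O(g)}X/\Delta$ of the $R$-lattices $M\supset R$ with $p^{5g^2}\le[M:R]\le X$.
\end{proposition}

\begin{proof}
Fix a lattice $J$ in the class. For each $M$ to be counted, choose $\xi\in E^\times$ with $\xi M=J$, and define $T>0$ by $T^g=\Delta\prod_j|\xi_j|$. Since
$$
\prod_j|\xi_j|^2=\frac{\covol(J)}{\covol(M)}=\frac{\covol(J)}{\covol(R)}\,[M:R],
$$
the number $T$ is an increasing function of $[M:R]$. The box in $\R^g$ defined by $|u_j|\le T/|\xi_j|$ for all $j$ has volume $2^g\Delta$. By Minkowski's theorem we can choose a nonzero $u\in R^+$ in it. Put $\rho_j:=T/|u_j\xi_j|$. Then
$$
\rho_j\ge1\qquad\text{and}\qquad [R^+:uR^+]\prod_j\rho_j=\prod_j|u_j|\rho_j=\Delta .
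$$
So $[R^+:uR^+]$ and all the $\rho_j$ lie in $[1,\Delta]$. Give $M$ the \textit{label}
$$
\bigl(uR^+;\ \lfloor\log_2\rho_1\rfloor,\dots,\lfloor\log_2\rho_g\rfloor\bigr).
$$
By Lemmas \ref{lemIdeals} and \ref{lemCovol}, the number of labels is at most
\begin{equation} \label{eqLabels}
g^{O(g)}\Delta\,(1+\log_2\Delta)^g\le g^{O(g)}\Delta .
\end{equation}

Among the lattices with a given label, fix one, $M$, of largest index. Let $M'$ be any lattice with this label, with data $\xi',T',u',\rho'_j$. Then $T'\le T$. From $uR^+=u'R^+$ we get
$$
u\xi M=uJ=u'J=u'\xi'M'.
$$
Thus $w:=u'\xi'/(u\xi)$ satisfies $wM'=M$, and $w\in M$ because $1\in M'$. Moreover
$$
|w_j|=\frac{T'}{T}\cdot\frac{\rho_j}{\rho'_j}\le2\qquad(1\le j\le g).
$$
So $M'=w^{-1}M$ is determined by a point $w$ of $M\cap\mathcal D(2)$. By Lemma \ref{lemPoints}, at most $g^{O(g)}X/\Delta^2$ lattices have the given label. Multiplying by (\ref{eqLabels}) proves the proposition.
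\end{proof}

It remains to construct many such lattices when $h$ is good.

\begin{theorem} \label{thmMain}
For all sufficiently large $g$,
$$
B(p,g)\ge B^{\mathrm{sim}}(p,g)\ge p^{\frac12g^2}g^{-O(g)}.
$$
\end{theorem}

\begin{proof}
Let $h$ be good, and let $\mathcal L$ be the set of primes $\ell\in(y,2y]$ modulo which $f$ has a root. Take $\ell\in\mathcal L$ and a root $r\in\F_\ell$. Then $r\ne0$, since $f(0)=p^g$. The characteristic polynomial of $\omega$ on the $\F_\ell$-vector space $\ell^{-1}R/R$ is $f \bmod \ell$, so there is a line on which $\omega$ acts as $r$. As $\overline\omega\omega=p$, the element $\overline\omega$ acts on this line as $p/r$. Its preimage in $\ell^{-1}R$ is therefore an $R$-lattice $M_\ell\supset R$ of index $\ell$.

Put $k:=20g$ and $X:=(2y)^k$. For distinct $\ell_1,\dots,\ell_k\in\mathcal L$, the $R$-lattice $M_{\ell_1}+\cdots+M_{\ell_k}$ contains $R$ with index $\ell_1\cdots\ell_k$. This index lies between $y^k\ge p^{5g^2}$ and $X$, and it determines the set of primes. Since $|\mathcal L|\ge y/g^3\ge k$, the number of lattices so obtained is
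$$
\binom{|\mathcal L|}{k}\ge\Bigl(\frac{|\mathcal L|}{k}\Bigr)^k\ge\Bigl(\frac{y}{20g^4}\Bigr)^k=\frac{X}{(40g^4)^{20g}}\ge g^{-O(g)}X .
$$
By Proposition \ref{propClass}, they fall into at least $g^{-O(g)}\Delta\ge g^{-O(g)}p^{g(g-1)/4}$ classes. Summing over the good polynomials and using Propositions \ref{propDict} and \ref{propGood}, we conclude that
\[
B^{\mathrm{sim}}(p,g)\ge p^{g(g-1)/4}(2gp)^{-g}\cdot g^{-O(g)}p^{g(g-1)/4}\ge p^{\frac12g^2}g^{-O(g)}. \qedhere
\]
\end{proof}

\end{document}
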